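# Confluence for the affine oriented Brauer category without critical pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Alleaume's theorem that his rewriting system $\overline{\mathrm{AOB}}$ is a confluent presentation of the affine oriented Brauer category. Two small tables show that every morphism rewrites to a combination of standard diagrams. One matrix coefficient in a $\mathfrak{gl}_N$-module of polynomials shows that this combination is unique. The proof works over any commutative ring. It also proves the basis theorem of Brundan, Comes, Nash and Reynolds, which is not assumed.

## 1. Introduction

**Known results.** Brundan, Comes, Nash and Reynolds [BCNR, Theorem 1.2] proved that normally ordered diagrams give bases of the morphism spaces of the affine oriented Brauer category $\mathcal{AOB}$. Their proof goes through cyclotomic quotients. Brundan, Savage and Webster [BSW] gave another proof, using a categorical comultiplication on Heisenberg categories. Analogous theorems are proved with generic Verma modules in [BCK] and [RS].

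Alleaume [A] introduced a non-terminating rewriting system, the linear $(3,2)$-polygraph $\overline{\mathrm{AOB}}$. His main theorem [A, Theorem 5.2.9] says that, over a field, it is a confluent presentation of $\mathcal{AOB}$. His argument lists about two hundred critical branchings, reduces the list by symmetries, and applies van Oostrom's theorem on decreasing diagrams. He then derives the basis theorem.

Dupont [D] reduced the number of branchings by changing to a system that rewrites modulo isotopy. He still needs quasi-termination and decreasing diagrams. Barbier and Schelstraete [BS] treat the unoriented analogues with the same dot-free rules, using context-dependent rewriting and a list of critical branchings. They remark that they do not see how to extract a basis from a non-terminating system such as Alleaume's.

**What is new.** The contribution is a simpler proof, for Alleaume's original system.

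- We examine no critical branching and use no termination theorem, decreasing diagrams or rewriting modulo. The case analysis consists of two four-row tables.
- We prove linear independence directly, for all boundaries at once. We use no cyclotomic quotient, comultiplication, Verma module or PBW theorem.
- We deduce confluence from independence, so the difficulty raised in [BS] does not arise.

**Borrowed ideas.** Reducing diagrams to staircase forms and distinguishing these in a model is Lafont's method [L]. The action on $\mathfrak{gl}_N$-modules is from [BCNR], where Remark 1.4 notes that large $N$ detects the independence of bubbles. Taking leading terms in such an action is the method of [BCK] and [RS]. We apply it to a module in which the leading term can be read off at once.

## 2. The statement

### Diagrams

Let $\Bbbk$ be a commutative ring. Let $\mathcal F$ be the free strict $\Bbbk$-linear monoidal category on objects $\uparrow,\downarrow$ and ten morphisms: the four oriented crossings, two cups, two caps and two dots. A *diagram* is a composite of generators, taken up to the interchange law only. The diagrams with a given boundary form a basis of the corresponding morphism space.

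We write diagrams as words. **A word read from left to right describes a picture from bottom to top.** (Alleaume reads the same pictures downwards.) Positions are numbered from the left, and orientations are usually omitted.

- $s_i$ crosses positions $i,i+1$.
- $\cap_i$ caps positions $i,i+1$.
- $\cup_i$ creates a cup whose ends occupy positions $i,i+1$.
- $x_i$ is a dot at position $i$.

The interchange law exchanges horizontally separated letters, adjusting their indices. For example, $\cap_i\,g_j=g_{j+2}\,\cap_i$ for any letter $g_j$ with $j\ge i$.

The *matching* of a diagram is the pairing of its boundary points by strands. We write $b_n$ and $\bar b_n$ for the clockwise and counterclockwise circles with $n$ dots, called *bubbles*.

The category $\mathcal{AOB}$ is the monoidal quotient of $\mathcal F$ by the following relations.

- **(A1)** Dot-free diagrams with the same boundary, matching and number of closed strands are equal.
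- **(A2)** Dots slide through cups and caps.
- **(A3)** $x_2s_1=s_1x_1+1$ on $\uparrow\uparrow$.

Relations (A1) and (A2) spell out *equivalence* of diagrams under isotopy and Reidemeister moves, as in [BCNR, §1] and [A, Definition 5.1.4].

A diagram is *normally ordered* if its closed strands are crossing-free clockwise bubbles in the leftmost region, and every dot lies on a bubble or on the outgoing end segment of a strand.

### The rules of $\overline{\mathrm{AOB}}$

**Dot-free rules.** These occur with every possible orientation. The labels are Alleaume's.

$$
\begin{array}{lll}
(i^0)& \cup_{i+1}\cap_i\to1, & \cup_i\cap_{i+1}\to1,\\
(r^0)& s_is_i\to1, &\\
(r^1)& s_is_{i+1}s_i\to s_{i+1}s_is_{i+1}, &\\
(r^2)& s_i\cap_{i+1}\to s_{i+1}\cap_i, & \cup_{i+1}s_i\to\cup_is_{i+1},\\
(r^3)& s_is_{i+1}\cap_i\to\cap_{i+1}, & \cup_is_{i+1}s_i\to\cup_{i+1},\\
(r^4)& s_i\cap_i\to\cap_i, & \cup_is_i\to\cup_i,\\
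(r^5)& \cup_is_{i+1}\cap_i\to1. &
\end{array}
$$

**Dot rules** (Alleaume's $i^1$ and $o^0$). A dot advances, in the direction of its strand, past a cup, cap or crossing. At a crossing there is a dot-free correction term. The eight crossing rules are the rotations of

$$x_2s_1\to s_1x_1+1,\qquad x_1s_1\to s_1x_2-1\qquad\text{on }\uparrow\uparrow .$$

**Bubble rules** (Alleaume's $o^1,s^0,s^1$). For $n\ge0$ and $\epsilon\in\{\uparrow,\downarrow\}$,

$$\bar b_n\to b_n+\text{lower},\qquad 1_\epsilon\otimes b_n\to b_n\otimes1_\epsilon+\text{lower}.$$

Each "lower" is a fixed combination of diagrams with fewer than $n$ dots that makes the rule an identity in $\mathcal{AOB}$. Alleaume specifies these terms by recursions. Our proof works for every such choice. The appendix gives explicit formulas over $\mathbb Z$ and corrects a misprint in [A].

All the rules are identities in $\mathcal{AOB}$. In particular, the second displayed dot rule is (A3) conjugated by $s_1$.

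A *rewriting step* is $\lambda D+f\to\lambda E+f$, where $\lambda\ne0$, the diagram $D$ does not occur in $f$, and $E$ results from applying a rule inside $D$. We write $\to^*$ for a finite, possibly empty, sequence of steps.

> **Theorem.** Over any commutative ring:
>
> 1. The rules present $\mathcal{AOB}$.
> 2. The rules are confluent: if $f\to^*g$ and $f\to^*h$, then $g$ and $h$ rewrite to a common element of $\mathcal F$.
> 3. The equivalence classes of normally ordered diagrams form a basis of each morphism space of $\mathcal{AOB}$.

## 3. Rewriting without dots

A *shape* is a diagram with its dots and orientations forgotten. In this section we rewrite shapes using the dot-free rules and one auxiliary rule, the deletion of a circle:

$$(\circ)\qquad \cup_i\cap_i\to1 .$$

These rules preserve matchings. The set of rules is invariant under reflection in a horizontal line, which reverses words and exchanges cups with caps.

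For $i\le k$ put
$$R_{i,k}=s_is_{i+1}\cdots s_{k-1},\qquad R_{i,i}=1 .$$
This staircase carries the strand at position $i$ to position $k$.

**Lemma 1.** *Let $w$ be a cup-free word with at least $i$ bottom points and all indices $\ge i$. Then $w$ rewrites to $w'R_{i,k}$ for some $k$, or to $w'\cap_i$, where $w'$ is cup-free and has all indices $>i$.*

*Proof.* Start from $R_{i,i}$ and append the letters of $w$ one at a time. A letter $g_j$ following $\cap_i$ is absorbed into $w'$, since $\cap_i\,g_j=g_{j+2}\,\cap_i$. For a letter following $R_{i,k}$, use this table, in which $j\ge i$.

| Case | $R_{i,k}\,s_j\to^*$ | $R_{i,k}\,\cap_j\to^*$ |
|---|---|---|
| $j>k$ | $s_jR_{i,k}$ | $\cap_jR_{i,k}$ |
| $j=k$ | $R_{i,k+1}$ | $s_ks_{k-1}\cdots s_{i+1}\cap_i$ |
| $j=k-1$ | $R_{i,k-1}$ | $s_{k-1}\cdots s_{i+1}\cap_i$ |
| $j<k-1$ | $s_{j+1}R_{i,k}$ | $\cap_{j+1}R_{i,k-2}$ |

The descending products may be empty. The first row is interchange. In the second row, the cap entry follows by iterating
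$$R_{i,k}\cap_k\to s_kR_{i,k-1}\cap_{k-1},$$
which is $(r^2)$. The third row uses $(r^0)$ for the crossing, and $(r^4)$ followed by the second row for the cap. In the last row, interchange the new letter down until it follows $s_js_{j+1}$, then apply $(r^1)$ or $(r^3)$. ∎

**Lemma 2.** *All cup-free shapes with a given matching rewrite to one and the same cup-free shape. The same holds for cap-free shapes.*

*Proof.* Induct on the number of bottom points. A cup-free shape with none is empty. Otherwise Lemma 1, with $i=1$, rewrites the shape to
$$(1\otimes v)R_{1,k}\qquad\text{or}\qquad(1\otimes v)\cap_1,$$
where $1$ denotes a single strand and $v$ is cup-free with one bottom point fewer.

In the first case, the first bottom point is joined to the $k$th top point. The matching of $v$ is obtained by deleting this pair. In the second case, the first bottom point is joined to another bottom point. The matching of $v$ is obtained by regarding the first bottom point as a new leftmost top point.

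Thus the given matching determines the case, the value of $k$, and the matching of $v$. Apply the induction hypothesis to $v$. Reflection gives the cap-free statement. ∎

For $i<k$, define the *block* $C_{i,k}=\cup_iR_{i+1,k}$. It joins top points $i$ and $k$ and keeps the other strands in order.

**Lemma 3.** *Every shape rewrites to $AB$, where $A$ is cup-free and $B$ is a product of blocks.*

*Proof.* We claim that a block followed by a crossing or cap $g_j$ rewrites to a cup-free word followed by at most one block. Let the block be $C_{i,k}$.

If $j>i$, apply Lemma 1 to $R_{i+1,k}\,g_j$. The resulting word $w'$ has indices $\ge i+2$, so it interchanges with $\cup_i$. What remains above it is either a block $\cup_iR_{i+1,k'}$, or $\cup_i\cap_{i+1}$, which rewrites to $1$.

If $j\le i$, use interchange and at most one rule:

| Case | $C_{i,k}\,s_j\to^*$ | $C_{i,k}\,\cap_j\to^*$ | Rules |
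|---|---|---|---|
| $j<i-1$ | $s_jC_{i,k}$ | $\cap_jC_{i-2,k-2}$ | none |
| $j=i-1$ | $C_{i-1,k}$ | $R_{i-1,k-2}$ | $(r^2)$; $(i^0)$ |
| $j=i=k-1$ | $C_{i,k}$ | $1$ | $(r^4)$; $(\circ)$ |
| $j=i<k-1$ | $C_{i+1,k}$ | $R_{i,k-2}$ | $(r^3)$; $(r^5)$ |

This proves the claim.

Now induct on the length of a word, adding letters at the bottom of $AB$. A crossing or cap is absorbed into $A$. A cup is a block. By the claim it moves up through the letters of $A$, one at a time, until it disappears or joins $B$. ∎

**Proposition 4.** *For each matching $\mu$ there is a shape $T_\mu$, without closed strands, to which every shape with matching $\mu$ rewrites.*

*Proof.* Rewrite the shape to $AB$ as in Lemma 3. The top-to-top pairs of $B$ are those of $\mu$, and its remaining top points are joined to its bottom points in order. So $\mu$ determines the matching of $B$, and hence that of $A$.

Apply Lemma 2 to $A$ and to $B$. The result depends only on $\mu$. It has no closed strand, because all its cups lie above all its caps. ∎

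## 4. Restoring the dots

Fix an oriented boundary. For each matching $\mu$ compatible with it, orient $T_\mu$ and number its strands $1,\dots,r$. For $\alpha\in\mathbb N^r$, let $T_\mu^\alpha$ be $T_\mu$ with $\alpha_j$ dots at the outgoing end of strand $j$. The *standard diagrams* are

$$b_0^{\otimes m_0}\otimes b_1^{\otimes m_1}\otimes\cdots\otimes T_\mu^\alpha ,\tag{1}$$

with almost all $m_n$ zero. The order of the bubbles is immaterial, by interchange.

**Proposition 5.** *Every morphism of $\mathcal F$ rewrites to a linear combination of standard diagrams.*

*Proof.* The right side of each rule consists of one leading diagram, with as many dots as the left side, and terms with fewer dots. Write $D\rightsquigarrow D'$ for applying a rule and keeping only the leading diagram. We first show that every diagram $D$ reaches a standard one by $\rightsquigarrow$-steps.

Consider one step $w\to w'$ of Section 3, where $w$ is the shape of $D$, and let $L$ be the left side of the rule used. Dots never prevent two letters from being interchanged, since a dot between them can be moved past one of the two. So $D$ contains an oriented copy of $L$, possibly with dots on it.

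- If $L$ is not the circle, it has no closed strand. Advance its dots until they leave $L$, then apply the oriented rule. The result has shape $w'$.
- If $L$ is the circle, advance its dots round to the side on which the bubble rules expect them. Use those rules to make it clockwise and move it to the far left. The result is $b_n\otimes D'$, where $D'$ has shape $w'$.

Follow in this way the whole sequence given by Proposition 4, leaving the extracted bubbles alone. Finally, advance the remaining dots to the outgoing ends of their strands. The result is standard.

Define the *height* of $D$ to be the pair
$$(\text{number of dots},\ \text{least number of $\rightsquigarrow$-steps to a standard diagram}),$$
ordered lexicographically. Every nonstandard diagram rewrites in one step to a combination of diagrams of smaller height.

Given a linear combination, apply such a step to a nonstandard term of greatest height, with its whole coefficient. This is a legitimate rewriting step. It lowers either the greatest height of a nonstandard term or the number of terms of that height. So the process ends with only standard terms. ∎

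## 5. Linear independence

**Proposition 6.** *The standard diagrams with a given boundary form a basis of the corresponding morphism space of $\mathcal{AOB}$.*

*Proof.* They span by Proposition 5. Relations (A1)–(A3) have integer coefficients, so the morphism spaces over $\Bbbk$ are obtained from those over $\mathbb Z$ by tensoring with $\Bbbk$. It therefore suffices to prove independence over $\mathbb Z$.

**The action.** Let $\mathfrak g=\mathfrak{gl}_N(\mathbb Q)$, with matrix units $e_{ij}$. Let $V=\mathbb Q^N$, with basis $v_i$ and dual basis $v_i^*$. The invariant tensor
$$\Omega=\sum_{i,j}e_{ij}\otimes e_{ji}$$
acts as a natural endomorphism of any tensor product of two $\mathfrak g$-modules. On $V\otimes V$ it is the flip. On $V\otimes V^*$ and $V^*\otimes V$ it is minus the composite of evaluation and coevaluation.

Let $\uparrow$ and $\downarrow$ act on $\mathfrak g$-modules by $M\mapsto M\otimes V$ and $M\mapsto M\otimes V^*$. Crossings, caps and cups act by flips, evaluations and coevaluations. A dot acts by
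$$\Omega\ \text{ on }M\otimes V,\qquad -\Omega-N\ \text{ on }M\otimes V^* .$$
These are natural transformations, so they define an action of $\mathcal F$. We check the relations, numbering the tensor factors from $0$, the position of $M$.

Relation (A1) holds because a dot-free diagram acts by the contraction prescribed by its matching, times $N$ for each closed strand.

For (A2), on two oppositely oriented strands we have
$$x_1-x_2=\pm\big[(\Omega_{01}+\Omega_{02})+(\Omega_{12}+N)\big].$$
Both summands vanish after a cup or before a cap. The first does so because cups and caps are $\mathfrak g$-invariant. The second does so because $\Omega_{12}$ acts there as $-N$.

For (A3), on $\uparrow\uparrow$ we have $x_1=\Omega_{01}$ and
$$x_2=\Omega_{02}+\Omega_{12}=s_1x_1s_1+s_1 .$$
Thus $\mathcal{AOB}$ acts.

**The module.** Take $M=\mathbb Q[X_{ij}:1\le i,j\le N]$. For $P\in\mathfrak g$, put $X_P=\sum P_{ij}X_{ij}$, and let $\partial_P$ be the derivation of $M$ with $\partial_PX_Q=X_{PQ}$. Define
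$$P\cdot f=X_Pf+\partial_Pf .$$
This is a $\mathfrak g$-module, because
$$[X_P+\partial_P,\;X_Q+\partial_Q]=X_{PQ}-X_{QP}+\partial_{[P,Q]} .$$

Here $e_{ij}$ acts as multiplication by $X_{ij}$ plus an operator preserving polynomial degree. So a dot acts as the generic matrix $\sum X_{ij}e_{ji}$ on its own factor $V$, or as the transpose on its own factor $V^*$, plus an operator preserving degree. Cups, caps and crossings preserve degree.

Consequently, a diagram with $d$ dots sends a tensor of degree $0$ to one of degree at most $d$. The part of degree $d$ is the contraction with the generic matrix inserted at every dot.

In that part, substitute $X_{ij}=\delta_{ij}t_i$. Each dot now multiplies $v_i$ or $v_i^*$ by $t_i$. Basis tensors at the bottom and top correspond to labellings of the boundary points by $1,\dots,N$. The corresponding matrix coefficient is zero unless the two ends of each open strand have the same label. In that case it is the product of

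- $t_i^n$ for each open strand with label $i$ and $n$ dots;
- $p_n=t_1^n+\dots+t_N^n$ for each closed strand with $n$ dots, where $p_0=N$.

**The coefficient.** Suppose $\sum\lambda_DD=0$ is a nontrivial integer relation among standard diagrams. Choose a diagram occurring in it with the greatest number $d$ of dots, and let $\mu$ be its matching, with $r$ strands. Take $N>r+d$, and label both ends of the $j$th strand of $\mu$ by $j$.

No other matching is compatible with these labels, and diagrams with fewer dots contribute nothing in degree $d$. In the notation (1), the coefficient just computed gives

$$\sum_D\lambda_D\,N^{m_0}\,t_1^{\alpha_1}\cdots t_r^{\alpha_r}\,p_1^{m_1}\cdots p_d^{m_d}=0,\tag{2}$$

where $D$ runs over the standard diagrams with matching $\mu$ and $d$ dots.

The polynomials $t_1,\dots,t_r,p_1,\dots,p_d$ are algebraically independent. Indeed, subtracting $t_1^n+\dots+t_r^n$ from each $p_n$ leaves the first $d$ power sums in the other $N-r>d$ variables.

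So for each fixed $(\alpha,m_1,\dots,m_d)$, equation (2) gives $\sum_{m_0}\lambda_DN^{m_0}=0$. This holds for every large $N$, so all these $\lambda_D$ vanish. That contradicts the choice of $\mu$ and $d$. ∎

## 6. Proof of the theorem

Let $\pi:\mathcal F\to\mathcal{AOB}$ be the quotient functor. Rewriting preserves images under $\pi$. By Propositions 5 and 6, every morphism $f$ rewrites to a combination $\hat f$ of standard diagrams, and $\hat f$ depends only on $\pi(f)$.

1. If $\pi(f)=0$, then $f\to^*\hat f=0$. Hence the rules generate the kernel of $\pi$, so they present $\mathcal{AOB}$.
2. If $f\to^*g$ and $f\to^*h$, then $\pi(g)=\pi(h)$. Both $g$ and $h$ therefore rewrite to $\hat g=\hat h$.
3. Each normally ordered diagram is equivalent to exactly one standard diagram: the one with the same matching, the same bubbles, and the same number of dots on each open strand. Apply Proposition 6. ∎

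## Appendix. Explicit bubble rules

The proof used only the existence of bubble rules over $\mathbb Z$. Here is a derivation.

Write $s=s_1$. On $\uparrow\uparrow$, induction from (A3) gives
$$x_2^ns=sx_1^n+\sum_{p+q=n-1}x_1^px_2^q .\tag{3}$$
Close the first strand on the left and the second on the right. This gives
$$\bar b_n=b_n-\sum_{p+q=n-1}\bar b_p\otimes b_q ,$$
as in [BCNR, Remark 1.3]. Iterating expresses $\bar b_n$ in clockwise bubbles alone.

Next, multiply (3) on the right by $s$ and apply (3) again:
$$x_2^n=sx_1^ns+\sum_{p+q=n-1}x_1^psx_1^q+\sum_{p+q=n-2}(p+1)\,x_1^px_2^q .$$
Closing the second strand on the right gives the first identity below. Rotating it through $180^\circ$ gives the second. Here $x$ is the dot on the open strand, and $nx^{n-1}$ is zero for $n=0$.

$$
\begin{aligned}
1_\uparrow\otimes b_n&=b_n\otimes1_\uparrow+nx^{n-1}+\sum_{p+q=n-2}(p+1)\,x^p\otimes b_q,\\
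1_\downarrow\otimes b_n&=b_n\otimes1_\downarrow-nx^{n-1}-\sum_{p+q=n-2}(p+1)\,b_q\otimes x^p .
\end{aligned}
$$

For $n=2$ the correction is $\pm(2x+b_0)$. The instances pictured in [A, Definition 5.2.4] show $2x^2+b_0$ for both orientations. We treat this as a misprint, since the rules of [A] are meant to be identities in $\mathcal{AOB}$, as stated in the proof of [A, Proposition 5.2.3].

## References

[A] C. Alleaume, *Rewriting in higher dimensional linear categories and application to the affine oriented Brauer category*, J. Pure Appl. Algebra 222 (2018); arXiv:1603.02592. Numbering and the misprint refer to the arXiv text.

[BS] S. Barbier and L. Schelstraete, *Monoidal Gröbner systems and categories of affine Brauer type*, arXiv:2609.25159 (2026).

[BCK] J. Brundan, J. Comes and J. R. Kujawa, *A basis theorem for the degenerate affine oriented Brauer–Clifford supercategory*, Canad. J. Math. 71 (2019); arXiv:1706.09999.

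[BCNR] J. Brundan, J. Comes, D. Nash and A. Reynolds, *A basis theorem for the affine oriented Brauer category and its cyclotomic quotients*, Quantum Topol. 8 (2017), 75–112; arXiv:1404.6574.

[BSW] J. Brundan, A. Savage and B. Webster, *The degenerate Heisenberg category and its Grothendieck ring*, arXiv:1812.03255.

[D] B. Dupont, *Rewriting modulo isotopies in pivotal linear $(2,2)$-categories*, J. Algebra 601 (2022); arXiv:1906.03904.

[L] Y. Lafont, *Towards an algebraic theory of Boolean circuits*, J. Pure Appl. Algebra 184 (2003), 257–310.

[RS] H. Rui and L. Song, *Affine Brauer category and parabolic category $\mathcal O$ in types $B,C,D$*, Math. Z. 293 (2019); arXiv:2307.08061.
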